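# Shortest Augmenting Paths Need Θ(n log² n) Replacements, and Balanced Pressures Beat Them Fractionally

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online bipartite matching with replacements, $n$ clients arrive one at a time and a maximum matching must be kept after every arrival. Chaudhuri, Daskalakis, Kleinberg and Lin conjectured in 2009 that always using a shortest augmenting path causes $O(n\log n)$ replacements. We disprove this. The rule makes $\Omega(n\log^2 n)$ replacements on graphs of maximum degree three, however it breaks ties online. This matches the upper bound of Bernstein, Holm and Rotenberg. We also adapt the balanced-pressure method of De Man, Dhulipala, Gowda and Wang to maintain an exact maximum fractional matching with total movement $O(n\log^{3/2}n\sqrt{\log d})$, where $d$ is the average client degree.

## 1. Introduction

A set of servers is given. Clients arrive one at a time, each with its edges to the servers, and the algorithm must hold a maximum matching after each arrival. A *replacement* is a change of server by a previously matched client. The algorithm SAP augments along a shortest augmenting path from each new client.

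### Previous results

- Grove, Kao, Krishnan and Vitter [1] introduced the problem. They proved an $\Omega(n\log n)$ lower bound, which is tight when clients have degree at most two.
- Chaudhuri et al. [2] proved that SAP makes $O(n\log n)$ replacements under a random arrival order. They conjectured the same bound for every order.
- Bosek, Leniowski, Sankowski and Zych gave an $O(n^{3/2})$ algorithm [3] and proved the conjecture for forests [4].
- Bernstein, Holm and Rotenberg [5] proved that SAP makes $O(n\log^2n)$ replacements. This is the best bound known for any algorithm. Buchbinder et al. [6] extended it to matroids.
- Baligács et al. [7] recently proved an $\Omega(n\log^2n)$ bound in a *malicious* model, where an adversary substitutes a maximum matching of its choice before each arrival. In the original model SAP keeps its own matching. There the conjecture remained open, and the best lower bound was still $\Omega(n\log n)$.

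### New results

**Theorem 1.** For every sufficiently large $n$ there is a distribution on instances with $n$ clients, $n$ servers, maximum degree three and a perfect matching, with the following property. Under any online tie-breaking rule, deterministic or randomized, SAP makes $\Omega(n\log^2n)$ replacements with probability $1-o(1)$.

Together with [5], this shows that the worst case of SAP is $\Theta(n\log^2n)$. It also implies the lower bound of [7]. A distribution is needed to cover all tie-breaking rules at once, since a rule tailored to one instance could follow its final perfect matching.

In the fractional problem, the algorithm holds a maximum fractional matching $y^t$ after arrival $t$. Its *movement* is $\sum_t\|y^t-y^{t-1}\|_1$.

**Theorem 2.** There is a deterministic online algorithm that, given $n$ and $d\ge2$, maintains a maximum fractional matching with movement $O(n\log^{3/2}n\,\sqrt{\log d})$ on every instance with $n$ clients and at most $dn$ edges.

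To my knowledge, the best previous bound for exact fractional matchings was the $O(n\log^2n)$ of [5], even for degree three. The bounds in [9, 10] require extra server capacity. Theorem 2 improves on [5] whenever $d=n^{o(1)}$. With Theorem 1, it shows that SAP is asymptotically suboptimal for the fractional problem.

The optimal bound for arbitrary *integral* algorithms remains open, between $n\log n$ and $n\log^2n$.

### Methods

De Man et al. [8] maintain core numbers by giving each vertex a pressure and splitting each edge smoothly according to the pressures. Theorem 2 uses three of their ideas:

- Balanced pressures minimize a convex potential.
- They only rise under insertions.
- Weighting loads by a power of the pressure turns an average bound into a pointwise bound.

Unsmoothed monotone prices appear in [5, 6], and entropy regularization is used for decremental matching in [11].

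Theorem 1 takes the reverse viewpoint: we prescribe rising vertex heights and build a network whose orientation follows them. Formally these heights are ordinary shortest-path potentials, and the proof uses no result of [8]. The repeated reversal of the same arcs is in the spirit of Zadeh's flow examples [12].

Sections 2 and 3 prove Theorem 1. Section 4 proves Theorem 2 and can be read independently.

## 2. An expensive flow network

A *network* is a finite acyclic directed multigraph with positive integer arc lengths, an ordered list of designated *sources*, and equally many designated *sinks*. A source has one outgoing arc and no incoming arc. A sink has one incoming arc, called its *pipe*, and no outgoing arc.

To *run* a network, process the sources in order. For each source, take a shortest directed path to any sink in the current orientation, and reverse its arcs. This path is the source's *route*. The network is *rigid* if the route always exists and is unique.

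The *cost* of a rigid network is the total length of its routes. Its *volume* is the total length of its arcs. Its *body* is the total length of the arcs other than pipes.

**Proposition 3.** For every power of two $K\ge16$ there is a rigid network of volume $V\le2^{47K}$ and cost at least $K^2V/64$.

The construction has three steps. Section 2.1 reverses long paths, called wires, a logarithmic number of times on average. Section 2.2 concatenates the wires and repeats this at logarithmically many scales. Long pipes hide the sinks of later scales, but they dominate the volume. Section 2.3 replaces the pipes by routes through further copies of the construction.

### 2.1 One scale

Let $H\ge16$ be a power of two and let $m=2^{4H}$. A *wire* is a directed path of unit-length arcs. Take $3m$ disjoint wires with $\lambda\ge2$ vertices each. The two ends of a wire are its *side* $0$ and *side* $1$, and side numbers are read modulo $2$. A wire *points to* the side at its head.

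Write the *times* $t=0,\dots,m-1$ as strings of $4H$ bits, most significant first. We write $u\preceq v$ if $u$ is a prefix of $v$. Let $z(u)$ be the number of zeros in $u$, and let $m_u=2^{4H-|u|}$. Call $u$ *open* if $|u|<4H$ and $z(u)<H$. Every prefix of an open string is open.

**The schedule.** We recursively define sets of wires $W_u$, and the wires reversed at each time, with this invariant:

> Just before the first time with prefix $u$, the set $W_u$ consists of $2m_u$ wires pointing to side $z(u)$ and $m_u$ wires pointing to the other side.

For the empty string, take all the wires and orient them accordingly. Now let $u$ be open and let $j=z(u)$.

- Put into $W_{u0}$ the $m_u$ wires pointing to side $j+1$, and $m_u/2$ of those pointing to side $j$.
- Put the remaining $3m_u/2$ wires into $W_{u1}$. They all point to side $j$.
- Assign distinct wires $w_j(t)\in W_{u1}$ to the $m_u/2$ times $t$ with prefix $u0$. The wire $w_j(t)$ is reversed at time $t$.

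The invariant holds for $u0$ because $z(u0)=j+1$. It holds for $u1$ because exactly $m_u/2$ of its wires are reversed during the times with prefix $u0$. The recursion stops at strings that are not open.

Number the wires $0,\dots,3m-1$ so that $W_{u0}$ always precedes $W_{u1}$. The schedule can be applied to any numbered family of $3m$ directed wires of equal length, by naming the sides of each wire to match its required initial direction.

Let $z_t=\min\{z(t),H\}$. For $0\le j<z_t$, let $u_j(t)$ be the prefix of $t$ that precedes its $(j+1)$st zero. Time $t$ reverses exactly the wires
$$w_j(t)\in W_{u_j(t)1},\qquad 0\le j<z_t,$$
and $w_j(t)$ points to side $j$ just before it is reversed. By Hoeffding's inequality,
$$\frac1m\sum_t(H-z_t)\le He^{-H/2}\le\frac1H. \tag{1}$$

**The gadget.** For each time $t$, add a source $a_t$, an exit vertex $e_t$, and these arcs:

- an *entry arc*, of any positive length, from $a_t$ to side $z_t$ of $w_{z_t-1}(t)$;
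- for $1\le j<z_t$, a *port* of length $1$ from side $j$ of $w_j(t)$ to side $j$ of $w_{j-1}(t)$;
- an *exit arc* of length $t+1$ from side $0$ of $w_0(t)$ to $e_t$.

With the wires $w_j(t)$, these arcs form a path $\pi_t$ from $a_t$ to $e_t$. Its length, excluding the entry arc, is $z_t\lambda+t$. For the all-ones time, $\pi_t$ is just an entry arc from $a_t$ to $e_t$.

Every port initially goes from a lower-numbered wire to a higher-numbered wire, since it goes from $W_{u0}$ to $W_{u1}$ for $u=u_{j-1}(t)$.

**Lemma 4.** After $\pi_0,\dots,\pi_{t-1}$ have been reversed, $\pi_t$ is the unique shortest path from $a_t$ to $\{e_{t'}:t'\ge t\}$.

*Proof.* This is clear for the all-ones time, so assume $z_t\ge1$.

For $0\le j<z_t$, give the wires of $W_{u_j(t)1}$ *level* $j$. On such a wire, side $j$ has *height* $j$ and the other side has height $j+1$. Call all other wires *retired*, and give both their ends height $H$.

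Consider the port of a time $t'$ that joins $w=w_j(t')$ to $w'=w_{j-1}(t')$. Put $u=u_{j-1}(t')$ and $v=u_j(t')$. Then $v=u01^a$ for some $a\ge0$, and $w'\in W_{u1}$ and $w\in W_{v1}$.

*(a) If $t'\ge t$, the port joins ends of equal height. If $w$ and $w'$ have different levels, then these levels are $j$ and $j-1$, and $u=u_{j-1}(t)$.*

Suppose first that $u\not\preceq t$. Since $t\le t'$, there is an open string $u^*$ with $u^*0\preceq t$ and $u^*1\preceq u$. Both wires then have level $z(u^*)$. The port joins equal sides, so the heights agree.

Now suppose $u\preceq t$. Then $t\le t'$ forces $u0\preceq t$, so $u=u_{j-1}(t)$ and $w'$ has level $j-1$. It also forces $u_j(t)=u01^{a'}$ with $a'\le a$. Hence $W_{v1}\subseteq W_{u_j(t)1}$, and $w$ has level $j$. Side $j$ has height $j$ on both wires.

*(b) If $t'<t$, the port now goes from $w'$ to $w$. Either $w$ is retired, or $w'$ has level $j-1$ and $w$ has level at least $j$.*

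If $w$ is not retired, then $w\in W_{u^*1}$ for an open $u^*$ with $u^*0\preceq t$. Since also $w\in W_{v1}$, one of $u^*1$ and $v1$ is a prefix of the other. We cannot have $u^*1\preceq v$, because that would give $t'>t$. So $v\preceq u^*\preceq t$. Thus $w$ has level $z(u^*)\ge j$, and $w'$ has level $j-1$.

*(c) Every unreversed exit arc starts at height $0$.*

For $t'\ge t$ we have $u_0(t')=1^a$ and $u_0(t)=1^{a'}$ with $a'\le a$. So $w_0(t')$ has level $0$.

Now take a simple path from $a_t$ to an unused exit. It consists of the entry arc, then whole wires and ports, and finally an exit arc. It must descend from height $z_t$ to height $0$. No port lowers the height, and a wire lowers it by at most one. So the path contains at least $z_t$ wires, at least $z_t-1$ ports between them, and an exit arc of length at least $t+1$. It is therefore at least as long as $\pi_t$.

Suppose the lengths are equal. Then the path uses one wire at each level $z_t-1,\dots,0$, with single ports between them and no other ports. It ends with the exit arc of time $t$, so its last wire is $w_0(t)$.

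Assume inductively that its wire of level $j-1$ is $w_{j-1}(t)$. The preceding port comes from level $j$, so it is unreversed by (b). By (a), it belongs to a time $t'$ with $u_{j-1}(t')=u_{j-1}(t)$ and $w_{j-1}(t')=w_{j-1}(t)$. The schedule assigns distinct wires to such times, so $t'=t$. The preceding wire is therefore $w_j(t)$, and by induction the path is $\pi_t$. ∎

### 2.2 Many scales

Put $R=16$ and $B=m^3R^{H-1}$.

**Lemma 5.** Let $h\ge m^2$ be a power of two. There is a rigid network $D(H,h)$, of body at most $8BRh/H$, whose sources form consecutive stages $k=0,\dots,H-1$. Stage $k$ has $B/R^k$ sources. Each of their routes has length exactly $hR^{k+1}$ and ends with a pipe of length $hR^k$.

We call $D(H,h)$ a *dispenser*.

*Proof.* Let $\lambda=(R-1)h/H-m$. This is an integer with $2H^2m\le\lambda\le Rh/H$.

**Construction.** A *site* is a pair of integers $(x,y)$ with $0\le x<3m$ and $-m^2\le y<m^2$. At each site, place $R^{H-1}$ stage-0 wires, indexed from $0$, with $\lambda$ vertices each. There are $6B$ such wires in all.

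We build the stages in order, assuming that the planned routes of earlier stages have been reversed. For $k\ge1$, form stage-$k$ wire $i$ at a site from its stage-$(k-1)$ wires
$$Ri+R-1,\ Ri+R-2,\ \dots,\ Ri,$$
by adding a unit-length *link* from the current head of each to the current tail of the next. A stage-$k$ wire has $\lambda R^k$ vertices.

In stage $k$, give wire $i$ at site $(x,y)$, and all its vertices, the *key* $(y+kx,\ i)$. Order keys lexicographically. For each $0\le q<m^2$ and each index $i$, exactly $3m$ wires have key $(q,i)$, one for each $x$. Install the gadget of Section 2.1 on these wires, numbered by $x$. The gadgets are run in increasing order of key. Stage $k$ thus has $m\cdot m^2R^{H-1-k}=B/R^k$ sources.

Join each exit vertex of stage $k$ to a new sink by a pipe of length $hR^k$. Choose the entry lengths so that each planned route, excluding its pipe, has length
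$$(R-1)hR^k=H(\lambda+m)R^k.$$
The entry lengths are positive because $z_t\le H$ and $t<m$.

**Rigidity.** A port of stage $j$ initially goes from a site $(x,y)$ to a site $(x',y')$ with $x'>x$ and $y'+jx'=y+jx$. Hence
$$(y'+kx')-(y+kx)=(k-j)(x'-x). \tag{2}$$

During stage $k$, the ports of later stages are unreversed and those of earlier stages are reversed. By (2), both kinds strictly decrease the stage-$k$ key. The links of later stages also decrease the key, since they stay at one site and decrease the wire index. All other arcs between wire vertices lie in stage-$k$ wires or are stage-$k$ ports, and they preserve the key.

Consider a path of length at most $hR^{k+1}$ from the current source to a sink. It cannot use a pipe of a later stage, because that pipe alone has length at least $hR^{k+1}$. The pipes of earlier gadgets have been reversed. The later gadgets of stage $k$ have larger keys and cannot be reached.

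So the path ends in the current gadget. Since keys never increase, it stays in that gadget throughout. By Lemma 4, it is the planned route.

The initial network is acyclic. Indeed, give the stage-0 wires the keys $(y-x,i)$. Every link decreases these keys, and so does every port, by (2) with $k=-1$.

**Body.** The wires and links have total length at most $6B\lambda$. The entry arc, ports and exit arc of a stage-$k$ route have total length
$$H(\lambda+m)R^k-z_t(\lambda R^k-1)\le\big((H-z_t)\lambda+2Hm\big)R^k.$$
By (1), these sum to at most $B(\lambda/H+2Hm)\le2B\lambda/H$ in each stage. The body is therefore at most $8B\lambda\le8BRh/H$. ∎

### 2.3 Shortening the pipes

Fix $K$. A network has *profile* $(g,P)$ if its pipe lengths are $gR,gR^2,\dots,gR^K$, and the pipes of each length have total length $P$.

**Lemma 6.** Suppose $H$ divides $K$, and let $g\ge m^2$ be a power of two. Let $X$ be rigid with profile $(g,P)$, and put $C=HB$. Then there is a rigid network $X'$ with profile $(g/R,P')$ such that
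$$\operatorname{cost}(X')\ge C\operatorname{cost}(X),\qquad P'\le\frac{CP}{8},\qquad \operatorname{body}(X')\le C\Big(\operatorname{body}(X)+\frac{16PK}{H^2}\Big).$$

*Proof.* Take $C$ copies of $X$, to be run one after another in rounds $r=0,\dots,H-1$ of $B$ copies each. Divide the $K$ pipe lengths into $K/H$ bands of $H$ consecutive lengths. We treat each band separately.

Consider a band with lengths $hR^{k+1}$ for $0\le k<H$, and put $a=P/(hR)$. The network $X$ has $a/R^k$ pipes of length $hR^{k+1}$. Create groups numbered $-(H-1),\dots,H-1$, each consisting of $a$ copies of $D(H,h)$.

In round $r$, the pipes of length $hR^{k+1}$ are served by stage $k$ of group $r-k$, as follows. Split the round into $R^k$ blocks of $B/R^k$ consecutive copies of $X$. There are exactly $a$ pairs consisting of a block and a pipe of $X$ of this length. Assign one dispenser of the group to each pair. In the $i$th copy of the block, delete that pipe and its sink, and identify the pipe's tail with the dispenser's $i$th stage-$k$ source.

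Each dispenser serves a consecutive range of its stages, in their proper order. Its earlier sources remain sources of $X'$ and are run at the very beginning. Its later sources are run at the very end. The resulting graph is acyclic and has equally many sources and sinks.

We show by induction over the run that every copy of $X$ and every dispenser behaves as it does alone. A finished copy of $X$ has used all its pipes, so every arc joining it to a dispenser points into it. It contains no sink, so it is a dead end.

A path can leave a dispenser only by a reversed entry arc. Each dispenser is joined to the current copy by at most one arc. Hence a path that enters a dispenser from the current copy can leave it only for a finished copy. The same holds for paths from the sources run at the beginning and end.

So a path to a sink stays in the first dispenser it enters. Its unique shortest continuation there is the dispenser's next route, whose length equals that of the deleted pipe. This proves rigidity and the cost bound.

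The new pipes in the band have lengths $hR^k$. Those of each length have total length
$$(2H-1)\,aBh=(2H-1)BP/R\le CP/8,$$
and this total is the same in every band. Each band adds at most $(2H-1)a\cdot8BRh/H\le16BP$ to the body. Summing over the $K/H$ bands gives $C\cdot16PK/H^2$. ∎

*Proof of Proposition 3.* Let $g_0=2^{8K}$. Let $X_0$ consist of disjoint source-to-sink arcs, with $R^{K-j}$ arcs of length $g_0R^j$ for each $j=1,\dots,K$. This network is rigid. It has body $0$, cost $KP_0$ and profile $(g_0,P_0)$, where $P_0=2^{12K}$.

Apply Lemma 6 with $H_i=K/2^i$ for $i=0,\dots,I-1$, where $H_{I-1}=16$. Its hypothesis holds because $g_0/R^i\ge2^{8H_i}$. Let $C_i\le2^{17H_i}$ be the corresponding factors, and let $C^*=\prod_iC_i\le2^{34K}$.

The final network has cost at least $C^*KP_0$. Its body is at most
$$C^*\sum_{i\ge0}\frac{16\,P_08^{-i}K}{(K/2^i)^2}=\frac{32\,C^*P_0}{K}.$$
Since $2^I=K/8$, its pipes have total length at most
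$$C^*KP_08^{-I}=\frac{512\,C^*P_0}{K^2}\le\frac{32\,C^*P_0}{K}.$$
Thus $V\le64C^*P_0/K\le2^{47K}$, and the cost is at least $K^2V/64$. ∎

## 3. Proof of Theorem 1

Let $K$ be the largest power of two with $2^{47K}\le n^{1/5}$, so $K=\Theta(\log n)$. Take the network of Proposition 3, and put $\Lambda=\lfloor n/(2V)\rfloor$. The network has at most $V$ arcs and at most $V$ sinks. Its cost is at most $V^2$, so $V\ge K^2/64$ tends to infinity.

**The graph.** We first build an acyclic digraph $\Gamma$ with in-degrees and out-degrees at most two.

- Replace each arc $e$ by a separate directed path $\Gamma_e$ with $\Lambda\cdot\operatorname{length}(e)$ arcs.
- At each network vertex, add a junction vertex $j_{ef}$ for every incoming arc $e$ and outgoing arc $f$.
- Join the last vertex of $\Gamma_e$ to its junctions by a binary out-tree. Join the junctions of $f$ to the first vertex of $\Gamma_f$ by a binary in-tree.

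Any pairing of incoming arcs with outgoing arcs is then realized by vertex-disjoint paths through the junctions.

Every vertex of $\Gamma$ is a server. If $e$ is a pipe, call the last vertex of $\Gamma_e$ a *terminal*. For each terminal, create a *reservoir*: a row of $V^2$ servers, with one client adjacent to each consecutive pair. Identify the terminal with a uniformly random server of its reservoir.

The clients arrive in three phases.

1. The reservoir clients arrive.
2. For each nonterminal vertex $v$ of $\Gamma$, in reverse topological order, a client $c_v$ arrives. It is adjacent to $v$ and to the out-neighbours of $v$.
3. For each source in order, a *request* arrives. It is adjacent only to the first vertex of $\Gamma_e$, where $e$ is the source's arc.

All degrees are at most three, and there are equally many clients and servers. Exactly $\Lambda V$ clients correspond to tails of arcs in the paths $\Gamma_e$. The number $J$ of other clients is $O(V^3)$. For large $n$ we have $J<\Lambda$ and $\Lambda V+J\le n$. Pad the instance to $n$ clients with isolated client–server pairs.

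**The first two phases.** After phase 1, each reservoir has exactly one free server. The positions of the terminals have not yet been revealed, so with probability at least $1-1/V$ no terminal is free. Assume this event. In phase 2, the only free neighbour of $c_v$ on arrival is $v$, so SAP matches $c_v$ to $v$.

**Matchings and flows.** Call a matching *full* if it covers all present clients and all nonterminal vertices of $\Gamma$. It *uses* an arc $vv'$ of $\Gamma$ if it matches $c_v$ to $v'$.

In a full matching, an arc leaving a nonterminal vertex $v$ is used exactly when an arc entering $v$ is used or a request occupies $v$. So the used arcs form vertex-disjoint paths from the requests to terminals. In particular, each $\Gamma_e$ is used entirely or not at all. The set $U$ of used network arcs is a $0/1$ flow from the served sources to distinct sinks.

Conversely, every such flow comes from a full matching. Pair its incoming and outgoing arcs at each vertex and route them through the junctions. In each reservoir whose terminal is entered, match the reservoir clients away from the terminal.

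**The third phase.** We show by induction that SAP's matching $M$ is full, and that its flow $U$ is the set of currently reversed arcs in the run of the network.

Let $\pi$ be the next route, of length $|\pi|$. A full matching for the flow $U\triangle\pi$ differs from $M$ on at most $\Lambda|\pi|+J$ clients. Its symmetric difference with $M$ contains an augmenting path from the new request. So SAP moves at most $\Lambda|\pi|+J$ clients.

Augmentation keeps matched servers matched, so SAP's new matching is full. Let $U'$ be its flow. SAP moves at least $\Lambda\cdot\operatorname{length}(U\triangle U')$ clients. Since $J<\Lambda$ and lengths are integers,
$$\operatorname{length}(U\triangle U')\le|\pi|.$$
By flow conservation, $U\triangle U'$ contains a directed path, in the current orientation, from the new source to a sink. Rigidity now forces $U\triangle U'=\pi$. This completes the induction.

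Every client is matched at the end, so the graph has a perfect matching. The number of replacements is at least
$$\Lambda\cdot\frac{K^2V}{64}\ \ge\ \frac{nK^2}{256}\ =\ \Omega(n\log^2n).\qquad∎$$

## 4. Proof of Theorem 2

If $d>n$, the theorem follows from the $O(n\log^2n)$ bound for SAP [5]. So assume $2\le d\le n$.

Discard each client whose arrival does not increase the size of a maximum matching. The remaining clients $c_1,\dots,c_T$ always form a largest matchable set, because matchable client sets form a matroid. Fractional and integral matching numbers agree in bipartite graphs, so it suffices to saturate these clients. Put
$$E=n\ln(1+d),\qquad \kappa=\tfrac12\sqrt{\ln d/\ln n},\qquad \eta=n^{-2},\qquad b=1+\eta .$$
Then $E\ge n$ and $\kappa\le\frac12$. By concavity, $\sum_c\ln\deg c\le E$.

### 4.1 The algorithm

An *assignment* $x$ splits the demand $a_c\in[0,1]$ of each client $c$ into nonnegative shares $x_{cs}$ for $s\in N(c)$. The *load* of a server is $\ell_s=\sum_cx_{cs}$. Define
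$$\Psi(x)=\sum_{c,s}x_{cs}\ln\frac{x_{cs}\deg c}{a_c}\ \in[0,E],$$
where zero shares contribute zero.

When $c_t$ arrives, the algorithm chooses the assignment $x^t$ with unit demands that minimizes
$$G(x)=\Psi(x)+\kappa\sum_{i<t}\|x_{c_i}-x^{t-1}_{c_i}\|_1\qquad\text{subject to }\ell_s\le b\text{ for all }s. \tag{3}$$

The vector $x^t/b$ is a fractional matching of value at least $t-\eta n$. By flow decomposition, it can be augmented to a maximum fractional matching $y^t$ by sending at most $\eta n$ units along paths of at most $2n$ edges. The algorithm outputs $y^t$, which satisfies $\|y^t-x^t\|_1\le3$.

Let $\mu_t=\sum_{i<t}\|x^t_{c_i}-x^{t-1}_{c_i}\|_1$. The movement is at most $\sum_t\mu_t+7n$, so it remains to bound $\sum_t\mu_t$.

### 4.2 The algorithm's pressures

For the analysis, consider program (3) with the demand of $c_t$ set to $a\in[0,1]$. Call this *time* $\tau=t-1+a$, write $c(\tau)=c_t$, and let $v(a)$ be the optimal value.

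A matching gives an assignment with all loads at most $1<b$. So Slater's condition holds, and the load constraints have Lagrange multipliers $r_s\ge0$. The optimal assignment minimizes $G+\sum_sr_s(\ell_s-b)$ over all assignments with these demands. Complementary slackness and first-order optimality give
$$r_s>0\ \Rightarrow\ \ell_s=b,\qquad\qquad x_{cs}\ \propto\ e^{-r_s+\theta_{cs}}\quad\text{with }|\theta_{cs}|\le\kappa, \tag{4}$$
where the constant of proportionality depends on $c$.

Evaluating the Lagrangian at the matching gives $\eta\sum_sr_s\le E+2\kappa n\le2E$. Thus every $r_s$ is at most $\rho:=2En^2$.

Define
$$u_c(r)=-\ln\sum_{s\in N(c)}e^{-r_s},\qquad Q(\tau)=u_{c(\tau)}(r)+\ln\deg c(\tau)\ \in[0,\rho].$$
Keep $r$ fixed and change the new client's demand to $a'$. The minimum of its part of the Lagrangian is then $a'Q(\tau)$. By weak duality,
$$v(a')\ge v(a)+(a'-a)Q(\tau).$$
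So $Q$ is a subgradient of $v$, and $v(1)-v(0)=\int_{t-1}^tQ\,d\tau$.

We also have $v(0)\le\Psi(x^{t-1})$ and $v(1)=\Psi(x^t)+\kappa\mu_t$. Summing over $t$ gives
$$\kappa\sum_t\mu_t\le\int_0^TQ(\tau)\,d\tau. \tag{5}$$

### 4.3 Balanced reference pressures

We compare $r$ with exactly balanced pressures that leave some room at every server. Our pressures correspond to the logarithms of the pressures in [8].

Let $L=\ln(2n\rho/\kappa^2)=O(\log n)$. Fix $h\in[L,\rho]$ and put
$$\gamma=L/h\le1,\qquad \beta=\gamma\kappa^2\le\tfrac14,\qquad f(p)=(1-3\beta)(1-e^{-p})+\eta p/\rho .$$

Given pressures $p_s$, let each client split its time-$\tau$ demand in proportion to $e^{-p_s}$. Denote these shares by $\bar x_{cs}$ and the resulting loads by $\bar\ell_s$. The pressures are *balanced* if $\bar\ell_s=f(p_s)$ for every server $s$.

The potential
$$F_\tau(p)=\sum_s\int_0^{p_s}f-\sum_ca_c\,u_c(p)$$
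is smooth and strongly convex, and its partial derivatives are $f(p_s)-\bar\ell_s$. So there is a unique balanced vector $p(\tau)$. It is nonnegative because loads are nonnegative, and $p(0)=0$. By the implicit function theorem, it is piecewise continuously differentiable in $\tau$.

**Lemma 7.** Every $p_s(\tau)$ is nondecreasing in $\tau$.

*Proof.* Let $p$ and $p'$ be balanced at an earlier and a later time. Suppose the minimum of $p'_s-p_s$ is negative and is attained at $s$. Every client adjacent to $s$ sends it at least as large a fraction of its demand under $p'$ as under $p$. Demands do not decrease, so $f(p'_s)\ge f(p_s)$. This contradicts $p'_s<p_s$. ∎

**Lemma 8.** At every time, $r_s\le p_s+h$ for all servers $s$.

*Proof.* Put $\phi_s=r_s-p_s$, and give server $s$ the weight $w_s=e^{\gamma\phi_s}$.

Fix a client $c$ with positive demand. Let $\mathbb E$ denote expectation over a server $s$ drawn with probability $\bar x_{cs}/a_c$. By (4), the ratio $\sigma_s=x_{cs}/\bar x_{cs}$ equals $Ze^{\theta_{cs}-\phi_s}$ for some $Z>0$. Also $\mathbb E\sigma=1$. Hölder's inequality and Hoeffding's lemma give
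$$\mathbb E[\sigma w]=Z^\gamma\,\mathbb E[\sigma^{1-\gamma}e^{\gamma\theta}]\le Z^\gamma(\mathbb Ee^\theta)^\gamma\le Z^\gamma e^{\gamma\mathbb E\theta+\beta/2}.$$
Jensen's inequality, applied twice, gives
$$\mathbb E w\ge Z^\gamma e^{\gamma(\mathbb E\theta-\mathbb E\ln\sigma)}\ge Z^\gamma e^{\gamma\mathbb E\theta}.$$
Hence $\mathbb E[\sigma w]\le(1+\beta)\mathbb Ew$. Multiplying by $a_c$ and summing over the clients yields
$$\sum_s\big(\ell_s-(1+\beta)\bar\ell_s\big)w_s\le0. \tag{6}$$

If $\phi_s>0$, then $0\le p_s<r_s\le\rho$. So $\ell_s=b$ and $\bar\ell_s=f(p_s)\le b-3\beta$. Since $b\le2$, the coefficient of $w_s$ in (6) is at least $\beta$.

The other servers have $w_s\le1$, so together they contribute at least $-(1+\beta)n\ge-2n$. Therefore every server with $\phi_s>0$ satisfies
$$w_s\le2n/\beta\le2n\rho/\kappa^2=e^L.$$
This says that $\phi_s\le L/\gamma=h$. ∎

**Lemma 9.** Let $q(\tau)=u_{c(\tau)}(p(\tau))+\ln\deg c(\tau)$, which is nonnegative. Then
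$$\int_0^T\min\{q(\tau),h\}\,d\tau\ \le\ A:=2E+3\kappa^2Ln .$$

*Proof.* Write $g(u)=\min\{u,h\}$ and $u_c=u_c(p(\tau))$. We have $a_c\dot u_c=\sum_s\bar x_{cs}\dot p_s$, and $\dot p_s\ge0$ by Lemma 7. Also $u_c\le p_s$ for every $s\in N(c)$. So for almost every $\tau$,
$$\begin{aligned}
\frac d{d\tau}\sum_ca_c\,g(u_c)&=g(u_{c(\tau)})+\sum_{c:\,u_c<h}\sum_s\bar x_{cs}\dot p_s\\
&\ge g(u_{c(\tau)})+\sum_{s:\,p_s<h}f(p_s)\dot p_s .
\end{aligned}$$

Let $M$ be a matching that covers $c_1,\dots,c_T$. Integrate the inequality, and use $u_c\le p_{M(c)}$ at time $T$. This gives
$$\int_0^Tg(u_{c(\tau)})\,d\tau\ \le\ \sum_cg\big(p_{M(c)}(T)\big)-\sum_s\int_0^{g(p_s(T))}f\ \le\ \sum_c\int_0^{g(p_{M(c)}(T))}(1-f).$$
Since $1-f(p)\le3\beta+e^{-p}$, the right side is at most $n(3\beta h+1)=3\kappa^2Ln+n$.

Finally, $\min\{q,h\}\le g(u_{c(\tau)})+\ln\deg c(\tau)$. The last term integrates to at most $E$, and $n\le E$. ∎

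### 4.4 The movement bound

Lemma 8 gives $Q(\tau)\le q(\tau)+h$. By Lemma 9, the set of times with $Q(\tau)\ge2h$ therefore has measure at most $A/h$. This holds for every $h\in[L,\rho]$, and $Q$ does not depend on $h$. Since $Q\le\rho$,
$$\int_0^TQ\,d\tau\ \le\ 2Ln+\int_{2L}^{2\rho}\frac{2A}{y}\,dy\ \le\ 3AL .$$
By (5),
$$\sum_t\mu_t\ \le\ \frac{6EL}{\kappa}+9\kappa L^2n\ =\ O\big(n\log^{3/2}n\,\sqrt{\log d}\big).\qquad∎$$
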